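\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathfrak E}
\newcommand{\hE}{\widehat E}
\newcommand{\be}{\boldsymbol e}
\newcommand{\ex}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{\bf Joint Blind Deconvolution and Demixing\\ at the Optimal Sampling Rate, without Incoherence}
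\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver observes the sum of $s$ circular convolutions, each between an unknown channel with $K$ taps and an unknown message of length $N$ encoded by a Gaussian matrix. We give a polynomial-time nonconvex algorithm which, with probability $1-\ex^{-cL}$, recovers every collection of channels and messages from $L\ge Cs(K+N)$ measurements. This is the number of degrees of freedom up to an absolute constant. There is no logarithmic factor, no incoherence assumption and no dependence on the relative strength of the users. We also determine the cost of dimension-free stability under noise. For $\mu$-incoherent channels, a projected gradient method halves the error in every iteration, down to the noise level, once $L\ge C(s(K+\mu^2N)+K\log K)$. No decoder is stable with a smaller order of measurements.
\end{abstract}

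\section{Introduction}

Blind deconvolution asks for two signals when only their convolution is known. In the demixing version several convolutions are added before anything is observed. The standard example is the uplink of a wireless network. Each of $s$ devices sends a codeword $g_i$ through its own unknown channel $f_i$, without pilot symbols, and the base station records
\begin{equation}\label{eq:conv}
\sum_{i=1}^s f_i\ast g_i+\text{noise}\ \in\CC^L .
\end{equation}
If each channel has $K$ taps and each codeword carries $N$ symbols, there are $s(K+N-1)$ unknowns modulo scaling. We ask whether an efficient receiver can work with $L$ proportional to this number, even when the received powers are very different and the channels have deep fades.

\subsection{State of the art and contributions of this paper}

The model with random encoding is due to Ahmed, Recht and Romberg~\cite{ARR} for $s=1$, and to Ling and Strohmer~\cite{LS15} for general $s$. The known guarantees involve an incoherence parameter $\mu^2\in[1,K]$, which measures how peaked the spectra of the channels are. The best guarantee we know of is that of Jung, Krahmer and St\"oger~\cite{JKS}: nuclear norm minimization recovers a fixed signal if
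\begin{equation}\label{eq:JKS}
L\gtrsim s(K\log K+\mu^2N)\log^3L .
\end{equation}
Their error bound amplifies the noise by a dimension-dependent factor. Such factors are studied in~\cite{KS,KKS}.

Our starting point is the nonconvex method of Ling and Strohmer~\cite{LS17}, which extends~\cite{LLSW}. They prove that regularized gradient descent converges linearly if
\begin{equation}\label{eq:LS}
L\gtrsim(\mu^2+\sigma^2)s^2\kappa^4\max\{K,N\}\log^2L ,
\end{equation}
where $\kappa$ is the ratio between the strongest and the weakest user and $\sigma^{-2}$ is the signal-to-noise ratio. Their experiments suggest linear dependence on $s$. Later analyses of unregularized and Riemannian gradient descent~\cite{DS,DYS} keep the factor $s^2\kappa^4$, as does recent work on modulated inputs~\cite{HA}. The theory of hard thresholding for demixing in~\cite{SW} does not cover convolutional measurements. For $s=1$, minimax error rates are known under incoherence and with logarithmic oversampling~\cite{CFWY}, and identifiability at the optimal rate is known without an algorithm~\cite{LLB}. For the related question of linear rank dependence in nonconvex matrix completion, see~\cite{CLY}.

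We prove three results in the model of~\cite{LS17}.
\begin{enumerate}
\item $L\gtrsim s(K+N)$ measurements suffice for recovery in polynomial time, simultaneously for all signals (Theorem~\ref{thm:main}). To our knowledge, the removal of $\mu$ and the removal of the logarithms are both new even for $s=1$.
\item For incoherent channels, a projected gradient method needs $L\gtrsim s(K+\mu^2N)+K\log K$ (Theorem~\ref{thm:fast}). This improves both~\eqref{eq:JKS} and~\eqref{eq:LS}. Its convergence rate and its noise amplification are absolute constants.
\item Each of the three terms in the last bound is necessary for constant noise amplification (Theorem~\ref{thm:lower}).
\end{enumerate}
So incoherence governs stability, but it plays no role in efficient exact recovery.

Several ingredients are borrowed. We multiply the data by an unknown polynomial, as in the Welch--Berlekamp decoder~\cite{WB}, and analyze this step with Christoffel functions~\cite{Nevai}. Lemma~\ref{lem:poly}(a) is a variant of classical bounds on logarithmic derivatives~\cite{MF}. Algorithm~\ref{alg:agg} adapts the filtering method of robust statistics~\cite{DKK}, and the backtracking in Algorithm~\ref{alg:main} resembles noisy binary search~\cite{FRPU}. Algorithm~\ref{alg:fast} combines hard thresholding~\cite{SW}, the incoherence projection of~\cite{LLSW,LS17}, and trimming in the spirit of~\cite{CC}.

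\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|\cdot\|_{\op}$ for the operator norm. For a tuple of matrices, $\|Z\|_F^2=\sum_i\|Z_i\|^2$. We put $a_+=\max\{a,0\}$. The letters $C,c$ denote positive absolute constants that may change from line to line. The algorithms contain two small constants $\gamma$ and $\eps$. Inside the proofs, $C$ and $c$ do not depend on them unless a subscript says so.

\section{Preliminaries}

Let $B\in\CC^{L\times K}$ consist of the first $K$ columns of the unitary DFT matrix, and let $A=[A_1,\dots,A_s]\in\CC^{L\times sN}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. In the frequency domain, \eqref{eq:conv} reads
\begin{equation}\label{eq:model}
y=\sum_{i=1}^s\diag(Bh_{i0})A_ix_{i0}+\be,\qquad h_{i0}\in\CC^K,\quad x_{i0}\in\CC^N .
\end{equation}
This is the model of~\cite{LS17} after conjugating $A_i$ and $x_{i0}$. The object to recover is the tuple $X_0=(h_{i0}x_{i0}^T)_{i=1}^s$. We normalize $\|x_{i0}\|=1$ and put $d_{i0}=\|h_{i0}\|$ and $d_0=\|X_0\|_F$. Silent users, with $d_{i0}=0$, are allowed. The incoherence of $X_0$ is
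\[
\mu_h=\max_{i:\,d_{i0}>0}\ \max_l\ \sqrt L\,|(Bh_{i0})_l|/d_{i0}\ \in[1,\sqrt K].
\]

\subsection{Signals as polynomials}
For a finite-dimensional Hilbert space $H$, let $\PP_n(H)$ be the space of functions
\[
Z(\theta)=\sum_{k=0}^{n-1}z_k\ex^{-2\pi\mathrm ik\theta},\qquad z_k\in H,\quad\theta\in\mathbb R/\mathbb Z ,
\]
and let $\PP_n=\PP_n(\CC)$. Put $\|Z\|_F^2=\sum_k\|z_k\|^2=\int\|Z(\theta)\|^2d\theta$ and $\|Z\|_\infty=\sup_\theta\|Z(\theta)\|$. By Cauchy--Schwarz, Parseval and Bernstein's inequality,
\begin{equation}\label{eq:bern}
\|Z\|_F\le\|Z\|_\infty\le\sqrt n\|Z\|_F,\qquad\|Z'\|_F\le2\pi n\|Z\|_F,\qquad\|Z'\|_\infty\le2\pi n\|Z\|_\infty .
\end{equation}
We identify $\CC^K$ with $\PP_K$, and tuples of $s$ matrices of size $K\times N$ with $\PP_K(\CC^{sN})$. Thus $X_0(\theta)=(h_{i0}(\theta)x_{i0})_{i=1}^s$. With $\theta_l=l/L$, define for polynomials of any degree
\[
\A(Z)_l=L^{-1/2}\big(AZ(\theta_l)\big)_l,\qquad0\le l<L .
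\]
Then~\eqref{eq:model} is $y=\A(X_0)+\be$. On matrix-valued polynomials $\A$ acts column by column. The adjoint $\A^*$ of its restriction to $\PP_K(\CC^{sN})$ has components $\A_i^*(v)=B^*\diag(v)\overline{A_i}$. For a scalar polynomial $q$ and $v\in\CC^L$ we write $qv=(q(\theta_l)v_l)_l$, so that $q\A(Z)=\A(qZ)$.

\subsection{Frequency blocks}
Given an integer $J$, put $\zeta_j=j/J$, $\Theta_j=[\zeta_j,\zeta_j+1/J)$ and $I_j=\{l:\theta_l\in\Theta_j\}$ for $0\le j<J$. We write $\avg_j=J^{-1}\sum_j$. Let $G_j$ be $\sqrt{J/L}$ times the submatrix of $A$ with rows in $I_j$, and let $v_{[j]}=\sqrt J\,v|_{I_j}$ for $v\in\CC^L$. Then
\begin{equation}\label{eq:quad}
\avg_j\|v_{[j]}\|^2=\|v\|^2,\qquad\avg_j\lag W(\zeta_j),Z(\zeta_j)\rag=\lag W,Z\rag\quad\text{for }W,Z\in\PP_J(H).
\end{equation}
The variation of $Z$ on the $j$-th arc is $V_j(Z)=\int_{\Theta_j}\|Z'(\theta)\|\,d\theta$.

Let $\EE$ be the family of subspaces $E=E_1\oplus\dots\oplus E_s$ of $\CC^{sN}$ with $E_i\subset\CC^N$ and $\dim E_i\le3$. The true messages span $E^0=\bigoplus_i\CC x_{i0}$. A \emph{guess} is any subspace $\hE=\bigoplus_i\CC x_i$ with unit vectors $x_i$. The distortion of block $j$ on $E$ is
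\[
\delta_j(E)=\sup_{z\in E,\ \|z\|=1}\big|\|G_jz\|-1\big| .
\]
If $\delta_j(E)\le1$, then
\begin{equation}\label{eq:inner}
|\lag G_jw,G_jz\rag-\lag w,z\rag|\le3\delta_j(E)\|w\|\|z\|\qquad(w,z\in E).
\end{equation}
Finally, $\mathcal H$ replaces each matrix of a tuple by a best approximation of rank at most one.

\section{Algorithm and Theory}

\subsection{Two recovery methods}
\paragraph{Arbitrary channels.} Let $\gamma$ be the reciprocal of a sufficiently large absolute integer, and put
\begin{equation}\label{eq:param}
\tau=\gamma^3,\qquad n=K/\tau,\qquad J=n/\tau^8 .
\end{equation}
The spectrum of a channel can vary over exponentially many scales. Yet on most arcs it is nearly constant \emph{relative to its own size}. We therefore estimate each vector $X_0(\zeta_j)$ on its own scale.

Algorithm~\ref{alg:ref} turns a guess into such estimates. Its first two lines remove the variation of the channels inside each block, up to an error proportional to the local error of the guess. Algorithm~\ref{alg:agg} turns block estimates, some of them wrong, into a new guess. Algorithm~\ref{alg:main} alternates the two and keeps a confidence radius $R_j$ for each block. Ties are broken arbitrarily.

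\begin{algorithm}[h!]
\caption{Local refinement of a guess $\hE$}\label{alg:ref}
\begin{algorithmic}[1]
\State For each $j$, let $(q_j,U_j)$ solve the linear least squares problem
\[
\min\ \|qy-\A(U)\|\quad\text{over }q\in\PP_{n-K}\text{ with }q(\zeta_j)=1\text{ and }U\in\PP_n(\hE).
\]
\State Put $\tilde y_j=(q_jy-\A(U_j))_{[j]}+G_jU_j(\zeta_j)$.
\State Let $u_j$ minimize $\|\tilde y_j-G_ju\|$ over $u\in\hE$. Put $r_j=\tilde y_j-G_ju_j$, $\rho_j=\|r_j\|$ and $\phi_j=r_j/\rho_j$ (with $0/0=0$).
\State View $Y=[G_j^*\phi_j]_j\in\CC^{sN\times J}$ as $s$ matrices of size $N\times J$. Let $\hat z_j$ be the columns of $\mathcal H(Y)$.
\State Output $c_j'=u_j+\rho_j\hat z_j$ and $\rho_j$, for all $j$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h!]
\caption{Aggregation of vectors $v_j=(v_{j1},\dots,v_{js})\in\CC^{sN}$, $0\le j<J$}\label{alg:agg}
\begin{algorithmic}[1]
\State Set all weights $w_j=1$.
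\State Put $M_i=\sum_jw_jv_{ji}v_{ji}^*$ and $\ell_j=\sum_{i:M_i\ne0}v_{ji}^*(I-M_i/\Tr M_i)v_{ji}$.
\State If $\sum_jw_j\ell_j>4J$, multiply each $w_j$ by $1-\ell_j/\max_{k:w_k>0}\ell_k$ and return to line 2.
\State Output $\hE=\bigoplus_i\CC x_i$, where $x_i$ is a leading unit eigenvector of $M_i$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h!]
\caption{Recovery without incoherence}\label{alg:main}
\begin{algorithmic}[1]
\State If $y=0$, output $0$. Otherwise set $c_j=0$ and $R_j=R^{(0)}:=\ex^{4J}\|y\|$ for all $j$.
\For{$t=0,\dots,T-1$}
\State Apply Algorithm~\ref{alg:agg} to $(c_j/R_j)_j$ to get $\hE_t$.
\State Let $X^{(t)}$ minimize $\|y-\A(X)\|$ over $X\in\PP_K(\hE_t)$.
\State Apply Algorithm~\ref{alg:ref} to $\hE_t$ to get $(c_j',\rho_j)_j$.
\State For each $j$ with $\gamma\rho_j\le R_j/2$ and $\|c_j'-c_j\|\le2R_j$, \emph{accept}: $(c_j,R_j)\gets(c_j',R_j/2)$.
\State For every other $j$, \emph{reject}: $R_j\gets2R_j$.
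\EndFor
\State Output the iterate $\widehat X=X^{(t)}$ with the smallest residual $\|y-\A(X^{(t)})\|$.
\end{algorithmic}
\end{algorithm}

\paragraph{Incoherent channels.} If a bound $\mu\ge\mu_h$ is known, a simpler iteration works. Let $\eps$ be a sufficiently small absolute constant, and replace~\eqref{eq:param} by
\begin{equation}\label{eq:param2}
J=\lceil K/\eps\rceil,\qquad\beta^2=C_\eps sN/L,\qquad b=\lfloor J\beta^2/\eps^2\rfloor ,
\end{equation}
with $C_\eps$ from Lemma~\ref{lem:block}(b). The trimming map $\mathcal T$ sets to zero the $b$ blocks of largest norm of a vector in $\CC^L$.

\begin{algorithm}[h!]
\caption{Trimmed projected gradient descent, started at $X^{(0)}=0$}\label{alg:fast}
\begin{algorithmic}[1]
\For{$t=0,1,\dots$}
\State Write $X^{(t)}=(h_ix_i^T)_i$ with $\|x_i\|=1$. Let $P$ be the projection onto the convex set
\[
\mathcal C=\{(u_ix_i^T)_i:\ u_i\in\CC^K,\ \max_l|u_i(\theta_l)|\le2\mu\|h_i\|\text{ for all }i\}.
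\]
\State $X^\flat=P(X^{(t)})$ and $X^\sharp=P\big(X^\flat+\A^*(y-\A(X^\flat))\big)$.
\State $X^{(t+1)}=\mathcal H\big(X^\sharp+\A^*\mathcal T(y-\A(X^\sharp))\big)$.
\EndFor
\end{algorithmic}
\end{algorithm}

The projection $P$ splits into $s$ convex problems in $\CC^K$, of the kind solved in the initialization of~\cite{LS17}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $L\ge Cs(K+N)$. With probability at least $1-\ex^{-cL}$ the following holds simultaneously for all $X_0=(h_{i0}x_{i0}^T)_{i=1}^s$, all $\be\in\CC^L$ and all $T\ge2$. The output of Algorithm~\ref{alg:main} satisfies
\[
\|\widehat X-X_0\|_F\le\ex^{CK}\big(2^{-T/4}d_0+\|\be\|\big).
\]
In particular, if $\be=0$, then $O(K+\log(1/\eta))$ rounds give relative error $\eta$.
\end{theorem}

\begin{theorem}\label{thm:fast}
Fix $\mu\ge1$, a signal $X_0$ with $\mu_h\le\mu$, and $a\ge s(K+N)$. Let $\be=\be_1+\be_2$, where $\be_2\sim\mathcal{CN}(0,\sigma^2d_0^2I_L/L)$ is independent of $A$ and $\sigma\ge0$. Suppose that
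\begin{equation}\label{eq:Lfast}
L\ge C\big(s(K+\mu^2N)+K\log K\big).
\end{equation}
With probability at least $1-\ex^{-cL/K}-\ex^{-a}$, for all $\be_1\in\CC^L$ and all $t\ge0$, Algorithm~\ref{alg:fast} satisfies
\[
\|X^{(t)}-X_0\|_F\le2^{-t}d_0+C\|\be_1\|+C\sigma d_0\sqrt{a/L}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Gamma\ge1$ and $1<\mu^2\le K$. Suppose a Borel map $\Phi$ has the following property: for each fixed $X_0$ with $\mu_h\le\mu$, with probability greater than $1/2$,
\begin{equation}\label{eq:stable}
\|\Phi(A,\A(X_0)+\be)-X_0\|_F\le\Gamma\|\be\|\qquad\text{for all }\be\in\CC^L .
\end{equation}
Then $L\ge c_\Gamma\big(s(K+\mu^2N)+K\log K\big)$. If moreover $\mu^2=K$, $sN\ge2$ and $L\le\lambda sN$, then $\Gamma\ge(4K)^{-1/2}\exp\big((K-1)/(4\lambda^2)\big)$.
\end{theorem}

\begin{remark}
The sample size in Theorem~\ref{thm:main} is optimal up to the constant, because the signals contain a manifold of complex dimension $s(K+N-1)$. The exponential factor in front of the noise cannot be avoided either: the last part of Theorem~\ref{thm:lower} applies whenever $L\asymp s(K+N)$ and $K\lesssim N$.
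\end{remark}

\begin{remark}
With $\be_1=0$ and $a=s(K+N)$, the noise term in Theorem~\ref{thm:fast} is $C\sigma d_0\sqrt{s(K+N)/L}$. Unlike~\eqref{eq:LS}, condition~\eqref{eq:Lfast} involves neither $\sigma$ nor $\kappa$.
\end{remark}

\begin{remark}
We count operations in exact arithmetic, with the SVD as a primitive. A round of Algorithm~\ref{alg:main} consists of $O(K)$ least squares problems with $O(sK)$ unknowns, $O(s)$ SVDs and at most $J$ reweightings, so its cost is polynomial in $L$. The constants from our proof are very large, and we make no claim about practical performance. We also do not decide whether the particular iteration of~\cite{LS17} succeeds with $L$ linear in $s$. Unlike~\cite{JKS}, we use that $B$ is a partial DFT matrix.
\end{remark}

\section{Convergence analysis}

\subsection{Four key conditions}
The first three conditions use the parameters~\eqref{eq:param}. In Section~\ref{s:proofs} we show that, for $\gamma$ small and $L\ge C_\gamma s(K+N)$, they hold for all $X_0$ and $\be$ on one event of probability at least $1-\ex^{-c_\gamma L}$.

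\begin{condition}[\bf Injectivity]\label{c:inj}
For all $E\in\EE$ and $Z\in\PP_n(E)$,
\[
\ex^{-3J}\|Z\|_\infty\le\|\A(Z)\|\le C\|Z\|_\infty .
\]
The same holds for matrix-valued $Z$ whose columns lie in $\PP_n(E)$.
\end{condition}

For a guess $\hE$ with orthogonal projection $\Pi$, the \emph{defect} is the polynomial $D(\theta)=(I-\Pi)X_0(\theta)$. We write $D_j=D(\zeta_j)$.

\begin{condition}[\bf Local refinement]\label{c:ref}
For every guess with $\|D\|_\infty>\ex^{8J}\|\be\|$, the output of Algorithm~\ref{alg:ref} satisfies
\begin{equation}\label{eq:acc}
\|c_j'-X_0(\zeta_j)\|\le\gamma\rho_j\quad\text{and}\quad\rho_j\le2\|D_j\|
\end{equation}
for all but $C\gamma J$ indices $j$.
\end{condition}

\begin{condition}[\bf Aggregation]\label{c:agg}
Suppose $\dist(v_j,E^0)\le1$ for all $j$ outside a set $O$. Then for every $\lambda>0$ the output of Algorithm~\ref{alg:agg} satisfies $\dist(v_j,\hE)\le\lambda$ for all but $8|O|+16J/\lambda^2$ indices $j$.
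\end{condition}

The last condition concerns a fixed $X_0$ and the parameters~\eqref{eq:param2}. A large enough constant in~\eqref{eq:Lfast} guarantees
\begin{equation}\label{eq:beta}
\mu\beta\le\eps^2 .
\end{equation}
For $Z\in\PP_K(H)$ put $|Z|_j=\|Z(\zeta_j)\|+V_j(Z)/\eps$. This dominates $\|Z(\theta)\|$ on $\Theta_j$. Since $V_j(Z)^2\le J^{-1}\int_{\Theta_j}\|Z'\|^2$, \eqref{eq:bern} and~\eqref{eq:quad} give
\begin{equation}\label{eq:local}
\avg_j|Z|_j^2\le C\|Z\|_F^2,\qquad|Z|_j\le C\|Z\|_\infty .
\end{equation}
For $Z\in\PP_K(\CC^{sN})$, let $Z^\perp(\theta)$ be the component of $Z(\theta)$ orthogonal to $E^0$, and put $\|Z\|_\star=\|Z\|_F+\|Z^\perp\|_\infty/\mu$.

\begin{condition}[\bf Restricted isometry]\label{c:rip}
Let $E^0\subset E\in\EE$ and $\mathcal B=\{j:\delta_j(E)>\eps\}$. For all $W,Z\in\PP_K(E)$,
\begin{gather}
\avg_j\mathbf 1_{\mathcal B}(j)(1+\delta_j(E))^2\le\beta^2,\qquad\|\A(Z)_{[j]}\|\le(1+\delta_j(E))|Z|_j\quad\text{for all }j,\label{eq:rip1}\\
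|\lag\A(W)_{[j]},\A(Z)_{[j]}\rag-\lag W(\zeta_j),Z(\zeta_j)\rag|\le C\eps|W|_j|Z|_j\quad\text{for }j\notin\mathcal B,\label{eq:rip2}\\
|\lag\A(W),\A(Z)\rag-\lag W,Z\rag|\le C\eps\|W\|_\star\|Z\|_\star .\label{eq:rip3}
\end{gather}
\end{condition}

Under~\eqref{eq:Lfast}, this holds for all such $E$ with probability at least $1-\ex^{-c_\eps L/K}$.

\subsection{Proof of Theorem~\ref{thm:main}}
The exceptional indices in Condition~\ref{c:ref} can change from round to round. The radii limit the damage that one wrong estimate can do, and a counting argument then shows that most radii shrink most of the time.

If $y=0$, Condition~\ref{c:inj} gives $d_0\le\ex^{3J}\|\be\|$ and we are done. Otherwise let $D^{(t)}$ be the defect of $\hE_t$. Since $X_0-D^{(t)}\in\PP_K(\hE_t)$, we have $\|y-\A(\widehat X)\|\le\|\A(D^{(t)})\|+\|\be\|$ for every $t<T$. Applying Condition~\ref{c:inj} to $\widehat X-X_0$ and to $D^{(t)}$ gives
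\begin{equation}\label{eq:final}
\|\widehat X-X_0\|_F\le\ex^{3J}\Big(C\min_{t<T}\|D^{(t)}\|_\infty+2\|\be\|\Big).
\end{equation}
As $J=\gamma^{-27}K$, we may assume that $\|D^{(t)}\|_\infty>\ex^{8J}\|\be\|$ for all $t<T$. Then Condition~\ref{c:ref} applies in every round. Also $\|\be\|<\ex^{-8J}\|X_0\|_\infty$, so Condition~\ref{c:inj} yields
\begin{equation}\label{eq:R0}
\|X_0\|_\infty\le R^{(0)}\le C\ex^{4J}\sqrt K\,d_0 .
\end{equation}

\paragraph{Part I: Most radii are valid.}
Let $k_j$ be the least integer $k\ge0$ with $\|c_j-X_0(\zeta_j)\|\le2^kR_j$. Initially all $k_j$ vanish, by~\eqref{eq:R0}. Let $O_t=\{j:k_j>0\}$ at the start of round $t$. Let $\mathcal B_t$ be the set where~\eqref{eq:acc} fails in that round.

A rejection replaces $k_j$ by $(k_j-1)_+$. An acceptance with $j\notin\mathcal B_t$ resets $k_j$ to $0$, because the new error is at most $\gamma\rho_j\le R_j/2$. Any acceptance increases $k_j$ by at most $3$, because $(2^k+2)R_j\le2^{k+3}R_j/2$. The sum of the $k_j$ stays nonnegative, so $0\le\sum_t(3|\mathcal B_t|-|O_t\setminus\mathcal B_t|)$. Therefore
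\[
\sum_t|O_t|\le4\sum_t|\mathcal B_t|\le C\gamma JT .
\]

\paragraph{Part II: Most updates are accepted.}
Call $(t,j)$ \emph{regular} if $j\notin O_t\cup\mathcal B_t$ and $\dist(c_j,\hE_t)\le R_j/(8\gamma)$, where $c_j,R_j$ are taken at the start of round $t$. Since $X_0(\zeta_j)\in E^0$, Condition~\ref{c:agg} applies with $O=O_t$ and $\lambda=1/(8\gamma)$. The number of irregular pairs is thus at most
\[
\sum_t\big(|\mathcal B_t|+9|O_t|+1024\gamma^2J\big)\le C\gamma JT\le JT/16
\]
for $\gamma$ small. For a regular pair,
\begin{equation}\label{eq:regular}
\|D^{(t)}_j\|=\dist(X_0(\zeta_j),\hE_t)\le R_j+R_j/(8\gamma)\le R_j/(4\gamma).
\end{equation}
By~\eqref{eq:acc}, $\gamma\rho_j\le R_j/2$ and $\|c_j'-c_j\|\le3R_j/2$. So the update is accepted.

\paragraph{Part III: The defect becomes small.}
At least $J/2$ indices $j$ are irregular in at most $T/8$ rounds. At the start of any round $t\ge T/2$, these indices have $R_j\le2^{-t+T/4}R^{(0)}\le2^{-T/4}R^{(0)}$. There are at least $T/3$ such rounds, so in one of them at most $J/4$ indices are irregular. In that round, \eqref{eq:regular} gives $\|D_j^{(t)}\|\le2^{-T/4}R^{(0)}/(4\gamma)$ for at least $J/4\ge K$ indices. By Lemma~\ref{lem:poly}(b) below,
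\[
\|D^{(t)}\|_\infty\le\ex^{2J}2^{-T/4}R^{(0)}/(4\gamma).
\]
Together with~\eqref{eq:final} and~\eqref{eq:R0}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:fast}}
We work on the event of Condition~\ref{c:rip}.

\paragraph{Part I: The Gaussian noise.}
Put $\varsigma=\sigma d_0$. By Lemma~\ref{lem:gauss} and~\eqref{eq:Lfast}, with probability at least $1-\ex^{-c_\eps L/K}$ we have $\|(\be_2)_{[j]}\|\le2\varsigma$ for all $j$. Given such an $\be_2$, the columns of the matrices $\A_i^*(\be_2)$ are independent $\mathcal{CN}(0,\Sigma)$ vectors, where by~\eqref{eq:local}
\[
u^*\Sigma u=\frac1L\sum_l|(\be_2)_l|^2|u(\theta_l)|^2\le\frac{4\varsigma^2}L\avg_j|u|_j^2\le\frac{C\varsigma^2}L\|u\|^2 .
\]
By Lemma~\ref{lem:gauss}, $\|\A_i^*(\be_2)\|_{\op}\le C\varsigma L^{-1/2}(\sqrt{K+N}+\xi_i)$ with independent $\xi_i$ satisfying $\E\exp(c_0\xi_i^2)\le2$. Markov's inequality gives $c_0\sum_i\xi_i^2\le2a$ except with probability $2^s\ex^{-2a}\le\ex^{-a}$. Hence
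\begin{equation}\label{eq:nu}
\nu:=\Big(\sum_i\|\A_i^*(\be_2)\|_{\op}^2\Big)^{1/2}\le C\varsigma\sqrt{a/L}.
\end{equation}
For every tuple $W$ of matrices of rank at most one, $|\lag W,\A^*(\be_2)\rag|\le\nu\|W\|_F$. Put $\Xi=\|\be_1\|+\nu$.

\paragraph{Part II: The projected step leaves a flat error and a small error.}
Fix $t$. Put $\Delta_i=\|h_ix_i^T-h_{i0}x_{i0}^T\|$, $\Delta=\|X^{(t)}-X_0\|_F$, $d_i=\|h_i\|$ and $\alpha_i=\dist(x_i,\CC x_{i0})$. Then $\Delta_i\ge\alpha_i\max\{d_i,d_{i0}\}$ and $\Delta_i\ge|d_i-d_{i0}|$. Since $L\ge2\pi K$, \eqref{eq:bern} gives $\|u\|_\infty\le2\max_l|u(\theta_l)|$ for $u\in\PP_K$. Consequently
\begin{equation}\label{eq:perp}
\|Z^\perp\|_\infty\le4\mu\Big(\sum_i\alpha_i^2d_i^2\Big)^{1/2}\le4\mu\Delta\qquad(Z\in\mathcal C).
\end{equation}

Write $X_0-X^\sharp=F-S$, with $F=X_0-P(X_0)$ and $S=X^\sharp-P(X_0)$. If $d_i\ge d_{i0}/2$, the orthogonal projection of $h_{i0}x_{i0}^T$ onto $\{ux_i^T:u\in\CC^K\}$ satisfies the constraint in $\mathcal C$. Then $\|F_i\|=\alpha_id_{i0}\le\Delta_i$ and $\|F_i\|_\infty\le2\mu\Delta_i$. Otherwise $d_i\le d_{i0}/2\le\Delta_i$. In that case $\|F_i\|\le d_{i0}$, since $0$ is feasible, and $\|F_i\|_\infty\le2\mu d_{i0}+4\mu d_i$. Summing squares,
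\begin{equation}\label{eq:F}
\|F\|_F\le2\Delta,\qquad\|F\|_\infty\le8\mu\Delta .
\end{equation}

Since $P$ is nonexpansive, $\|X_0-X^\flat\|_F\le3\Delta$. By~\eqref{eq:perp}, $\|X_0-X^\flat\|_\star\le7\Delta$ and $\|S\|_\star\le\|S\|_F+8\Delta$. Now~\eqref{eq:rip3} gives $\|\A(F)\|\le C\Delta$ and $\|\A(S)\|\le C(\|S\|_F+\sqrt\eps\Delta)$. Convex projections are firmly nonexpansive, so by~\eqref{eq:rip3} again
\begin{align*}
\|S\|_F^2&\le\Real\lag S,(\A^*\A-I)(X_0-X^\flat)+\A^*(\be)\rag\\
&\le C\eps\Delta(\|S\|_F+\Delta)+C(\|S\|_F+\sqrt\eps\Delta)\,\Xi .
\end{align*}
Solving this inequality,
\begin{equation}\label{eq:S}
\|S\|_F+\|\A(S)\|\le C(\sqrt\eps\Delta+\Xi).
\end{equation}

\paragraph{Part III: The trimmed step removes the flat error.}
The residual is $r=y-\A(X^\sharp)=\A(F)+g+\be_2$, where $g=\be_1-\A(S)$ has norm at most $C(\sqrt\eps\Delta+\Xi)$. By Lemma~\ref{lem:trunc}, there is a tuple $W$ of matrices of rank at most one, with $\|W\|_F\le1$, such that
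\[
\tfrac13\|X^{(t+1)}-X_0\|_F\le|\lag W,\A^*\mathcal Tr-F+S\rag|\le\|S\|_F+\nu+|\avg_j(p_j-p_j')| .
\]
Here $p_j=\lag\A(W)_{[j]},(\mathcal Tr-\be_2)_{[j]}\rag$ and $p_j'=\lag W(\zeta_j),F(\zeta_j)\rag$.

Choose $E\in\EE$ containing $E^0$, $\bigoplus_i\CC x_i$ and the values of $W$. Let $\mathcal B$ be as in Condition~\ref{c:rip}, and let $\mathcal K$ be the set of trimmed blocks. Then
\[
\avg_j\mathbf 1_{\mathcal B\cup\mathcal K}(j)(1+\delta_j(E))^2\le\beta^2+4b/J\le5\beta^2/\eps^2 .
\]
We split $\avg_j(p_j-p'_j)$ into four parts, and bound each by Cauchy--Schwarz, \eqref{eq:local} and~\eqref{eq:rip1}.
\begin{itemize}
\item Outside $\mathcal B\cup\mathcal K$ we have $\mathcal Tr-\be_2=\A(F)+g$. By~\eqref{eq:rip2}, these blocks contribute at most $C\eps\Delta+C\|g\|$.
\item By~\eqref{eq:F} and~\eqref{eq:beta}, the terms $p_j'$ on $\mathcal B\cup\mathcal K$ contribute at most $C(\beta/\eps)\mu\Delta\le C\eps\Delta$.
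\item On $\mathcal K$ we have $\mathcal Tr-\be_2=-\be_2$. The terms $p_j$ there contribute at most $C\varsigma\beta/\eps$.
\item If $j\notin\mathcal K$, at least $b+1$ blocks of $r$ have norm at least $\|r_{[j]}\|$. Hence
\[
\|(r-\be_2)_{[j]}\|\le4\varsigma+\sqrt{J/(b+1)}\,\|\A(F)+g\|\le4\varsigma+C(\eps/\beta)(\Delta+\Xi).
\]
So the terms $p_j$ on $\mathcal B\setminus\mathcal K$ contribute at most $C\beta\varsigma+C\eps(\Delta+\Xi)$.
\end{itemize}
With~\eqref{eq:S} we obtain
\[
\|X^{(t+1)}-X_0\|_F\le C\sqrt\eps\,\|X^{(t)}-X_0\|_F+C(\Xi+\varsigma\beta/\eps).
\]
Fix $\eps$ so that $C\sqrt\eps\le1/2$, iterate, and use~\eqref{eq:nu} and~\eqref{eq:param2}.\qed

\section{Proof of the four conditions}\label{s:proofs}

\subsection{Key lemmata}
Randomness enters the four conditions only through the following lemma. A single block may have far fewer than $N$ rows, so it cannot be an isometry on every $E$. However, no $E$ can spoil many blocks.

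\begin{lemma}[\bf Block isometry]\label{lem:block}
Let $0<\eps\le1/2$ and $m=L/J$.

(a) If $L\ge C_\eps s(J+N)$, then with probability at least $1-\ex^{-c_\eps L}$ we have $\avg_j\delta_j(E)^2\le\eps^2$ for all $E\in\EE$.

(b) Fix $E^0\in\EE$. If $m\ge C_\eps(s+\log J)$, then with probability at least $1-\ex^{-c_\eps m}$ we have $\max_j\delta_j(E^0)\le\eps$ and
\[
\avg_j\mathbf 1\{\delta_j(E)>\eps\}(1+\delta_j(E))^2\le C_\eps sN/L\qquad\text{for all }E\in\EE .
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/8$ and first fix $E$. The variables $\delta_j(E)$ are independent, and $||I_j|-m|\le1$. By Lemma~\ref{lem:gauss}, once $m\ge Cs/\eta^2$, the variables $\xi_j=\sqrt m(\delta_j(E)-\eta/2)_+$ satisfy $\E\exp(c_0\xi_j^2)\le2$. Let $Y_j=(\delta_j(E)-\eta)_+$. If $Y_j>0$, then $mY_j^2\le\xi_j^2-\eta^2m/4$. With $p=2\exp(-c_0\eta^2m/4)$, it follows that $\mathbb P(Y_j>0)\le p$ and $\E\exp(c_0mY_j^2)\le1+p$. Markov's inequality for $\exp(c_0m\sum_jY_j^2)-1$ gives
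\begin{equation}\label{eq:tail}
\mathbb P\Big(m\sum_jY_j^2>u\Big)\le\frac{\ex^{Jp}-1}{\ex^{c_0u}-1}\qquad(u>0).
\end{equation}

Since $\delta_j$ is monotone in $E$, it suffices to treat subspaces with $\dim E_i=\min\{3,N\}$ for all $i$. These are the ranges of block-diagonal isometries $Q$. By the volume bound, such isometries have an $\eta$-net $\mathcal N$ in operator norm with $|\mathcal N|\le(3/\eta)^{6sN}$. Suppose that the event in~\eqref{eq:tail} occurs for no point of $\mathcal N$.

Given $Q$ with range $E$, take $Q'\in\mathcal N$ with range $E'$ and $\|Q-Q'\|_{\op}\le\eta$. The range $E''$ of $Q-Q'$ belongs to $\EE$, and $\delta_j(E)\le\delta_j(E')+\eta(1+\delta_j(E''))$. Thus
\[
(\delta_j(E)-4\eta)_+\le(\delta_j(E')-\eta)_++\eta(\delta_j(E'')-4\eta)_+ .
\]
The finite number $\Omega=\sup_{E\in\EE}(\sum_j(\delta_j(E)-4\eta)_+^2)^{1/2}$ therefore satisfies $\Omega\le\sqrt{u/m}+\Omega/2$. That is,
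\[
\avg_j(\delta_j(E)-\eps/2)_+^2\le4u/L\qquad\text{for all }E\in\EE .
\]

For (a), take $u=\eps^2L/16$. The failure probability is at most $|\mathcal N|\ex^{2J}/(\ex^{c_0u}-1)\le\ex^{-c_\eps L}$.

For (b), take $u=c_0^{-1}\log(1+|\mathcal N|)$, and note that $1+\delta\le(3/\eps)(\delta-\eps/2)$ for $\delta>\eps$. Including the event for $E^0$, the failure probability is at most $\ex^{Jp}-1+Jp\le\ex^{-c_\eps m}$.
\end{proof}

\begin{lemma}[\bf Freezing a block]\label{lem:freeze}
If the values of a polynomial $Z$, or all their columns, lie in $E$, then
\[
\|\A(Z)_{[j]}-G_jZ(\zeta_j)\|\le(1+\delta_j(E))V_j(Z).
\]
In particular, if $\delta_j(E)\le1/4$ and $V_j(Z)\le\|Z(\zeta_j)\|/5$, then $\|\A(Z)_{[j]}\|\ge\|Z(\zeta_j)\|/2$.
\end{lemma}

\begin{proof}
The difference equals $\int_{\Theta_j}Q_\theta G_jZ'(\theta)\,d\theta$, where $Q_\theta$ keeps the rows with $\theta_l\ge\theta$ and sets the others to zero. The columns of $Z'(\theta)$ lie in $E$, which gives the first claim. The second follows from the triangle inequality.
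\end{proof}

The next lemma holds for every polynomial. It takes the place of incoherence.

\begin{lemma}[\bf Polynomials on most arcs]\label{lem:poly}
Let $Z\in\PP_n(H)$, with any $n\le J$.

(a) For $0<\eta\le1$, we have $V_j(Z)\le\eta\|Z(\zeta_j)\|$ for all but a fraction $C\sqrt{n/(\eta J)}$ of the indices $j$. The constant does not depend on $H$.

(b) Fewer than $n$ indices $j$ satisfy $\|Z(\zeta_j)\|<\ex^{-2J}\|Z\|_\infty$.
\end{lemma}

\begin{proof}
(a) Assume $Z\ne0$. First consider a nonzero scalar $p(\theta)=P(z)\in\PP_n$, where $z=\ex^{-2\pi\mathrm i\theta}$. Then $|p'/p|=2\pi|zP'(z)/P(z)|$. Summing over the roots $\alpha$ of $P$,
\[
\frac{zP'(z)}{P(z)}=\sum_{|\alpha|\le1}\frac1{1-\alpha\bar z}+\#\{\alpha:|\alpha|>1\}-\sum_{|\alpha|>1}\frac1{1-z/\alpha}.
\]
Up to conjugation, each nonempty sum has the form $F(z)=\sum_k(1-a_kz)^{-1}$, with $|a_k|\le1$ and fewer than $n$ terms. In the unit disc $\Real F>0$, so $|F|^{1/2}\le\sqrt2\Real F^{1/2}$. The mean value property and Fatou's lemma give $\int|F|^{1/2}d\theta\le\sqrt{2n}$. Hence $\int|p'/p|^{1/2}d\theta\le C\sqrt n$.

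Apply this to $p=\lag g,Z\rag$, with $g$ a standard complex Gaussian vector in $H$. Wherever $Z(\theta)$ and $Z'(\theta)$ are nonzero, rotation invariance gives $\E\log|p'/p|=\log(\|Z'\|/\|Z\|)$. By Jensen's inequality,
\[
\int\big(\|Z'(\theta)\|/\|Z(\theta)\|\big)^{1/2}d\theta\le\E\int|p'/p|^{1/2}d\theta\le C\sqrt n .
\]
So the set where $\|Z'\|^2-(\eta J/2)^2\|Z\|^2>0$ has measure at most $C\sqrt{n/(\eta J)}$. It is the positivity set of a real trigonometric polynomial of degree less than $n$, and so has at most $2n$ boundary points. It therefore meets at most $CJ\sqrt{n/(\eta J)}+2n$ arcs. On every other arc, Gronwall's inequality gives $V_j(Z)\le(\ex^{\eta/2}-1)\|Z(\zeta_j)\|\le\eta\|Z(\zeta_j)\|$.

(b) Take any $n$ of the points $\ex^{-2\pi\mathrm i\zeta_j}$. The $r$-th nearest neighbor of one of them is at distance at least $2r/J$. So each Lagrange basis polynomial is bounded on the unit circle by $J^{n-1}/(n-1)!\le\ex^J$. Thus $\|Z\|_\infty$ is at most $n\ex^J\le\ex^{2J}$ times the largest of the $n$ values $\|Z(\zeta_j)\|$.
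\end{proof}

\subsection{Proof of the injectivity condition}
Here and in Section~\ref{s:ref} we use the parameters~\eqref{eq:param} and assume
\begin{equation}\label{eq:event}
\avg_j\delta_j(E)^2\le\tau^3\qquad\text{for all }E\in\EE .
\end{equation}
By Lemma~\ref{lem:block}(a), this has probability at least $1-\ex^{-c_\gamma L}$ if $L\ge C_\gamma s(K+N)$. For each $E$ it implies $\delta_j(E)\le\tau$ for all but $\tau J$ indices.

Lemma~\ref{lem:freeze} and~\eqref{eq:bern} give $\|\A(Z)_{[j]}\|\le C(1+\delta_j(E))\|Z\|_\infty$. Averaging the squares proves the upper bound. For $\gamma$ small, \eqref{eq:event} and Lemma~\ref{lem:poly} provide an index $j$ with $\delta_j(E)\le1/4$, $V_j(Z)\le\|Z(\zeta_j)\|/5$ and $\|Z(\zeta_j)\|\ge\ex^{-2J}\|Z\|_\infty$. By Lemma~\ref{lem:freeze},
\[
\|\A(Z)\|\ge J^{-1/2}\|\A(Z)_{[j]}\|\ge\frac{\ex^{-2J}}{2\sqrt J}\|Z\|_\infty\ge\ex^{-3J}\|Z\|_\infty .
\]
This proves Condition~\ref{c:inj}.\qed

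\subsection{Proof of the local refinement condition}\label{s:ref}
Let $E=E^0+\hE$. We say that a statement holds for \emph{most} $j$ if it fails for at most $C\tau J$ indices.

\paragraph{Step 1: The noise is negligible.}
Let $q\in\PP_{n-K}$, $U\in\PP_n(\hE)$ and $Z=qX_0-U\in\PP_n(E)$. Then $\|Z(\theta)\|\ge|q(\theta)|\|D(\theta)\|$. Lemma~\ref{lem:poly}(b), applied to $q$ and to $D$, gives $\|Z\|_\infty\ge\ex^{-4J}\|q\|_\infty\|D\|_\infty$. By the hypothesis on $\be$ and Condition~\ref{c:inj},
\begin{equation}\label{eq:qe}
\|q\be\|\le\ex^{-8J}\|q\|_\infty\|D\|_\infty\le\ex^{-J}\|\A(Z)\| .
\end{equation}
So the objective $\|qy-\A(U)\|=\|\A(Z)+q\be\|$ lies between $\frac12\|\A(Z)\|$ and $\frac32\|\A(Z)\|$. Put $Z_j=q_jX_0-U_j$ and $\nu_j=\|\A(Z_j)\|$. Since $q_j\ne0$ and $D\ne0$, we have $\nu_j>0$. Comparing with the choice $U=q\Pi X_0$ gives
\begin{equation}\label{eq:compare}
\nu_j\le3\|\A(qD)\|\qquad\text{for every }q\in\PP_{n-K}\text{ with }q(\zeta_j)=1 .
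\end{equation}

\paragraph{Step 2: Good multipliers exist at most points.}
By the Fej\'er--Riesz theorem, $\|D(\theta)\|=|f(\theta)|$ for some nonzero $f\in\PP_K$. Choose a basis $\varphi_1,\dots,\varphi_{n-K}$ of $\PP_{n-K}$ such that the $f\varphi_k$ are orthonormal in $\PP_n$. Put $\Lambda=\sum_k|f\varphi_k|^2$. Bessel's inequality gives $\Lambda\le n$ everywhere, while $\avg_j\Lambda(\zeta_j)=n-K=(1-\tau)n$ by~\eqref{eq:quad}. Hence the set $\mathcal S=\{j:\Lambda(\zeta_j)\ge n/2\}$ omits at most $2\tau J$ indices. For $j\in\mathcal S$ we have $D_j\ne0$, and
\[
q=\frac{f(\zeta_j)}{\Lambda(\zeta_j)}\sum_k\overline{(f\varphi_k)(\zeta_j)}\,\varphi_k
\]
satisfies $q(\zeta_j)=1$. By~\eqref{eq:compare}, \eqref{eq:quad} and orthonormality,
\[
\avg_j\mathbf 1_{\mathcal S}(j)\frac{\nu_j^2}{\|D_j\|^2}\le\frac{36}{n^2}\avg_j\Big\|\sum_k\overline{(f\varphi_k)(\zeta_j)}\,\A(\varphi_kD)\Big\|^2=\frac{36}{n^2}\sum_k\|\A(\varphi_kD)\|^2\le\frac Cn .
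\]
The last step is Condition~\ref{c:inj} for the matrix polynomial with columns $\varphi_kD$, whose squared norm at $\theta$ is $\Lambda(\theta)\le n$. By Markov's inequality, most $j$ satisfy $D_j\ne0$ and $\nu_j\le\|D_j\|/\sqrt{\tau n}$. In view of~\eqref{eq:param}, the latter reads
\begin{equation}\label{eq:nuj}
\sqrt{J/\tau}\;\nu_j\le\tau^{-5}\|D_j\| .
\end{equation}

\paragraph{Step 3: Each $Z_j$ varies little on its own arc.}
Applying Lemma~\ref{lem:poly} to $Z_j$ alone would not help, since $\Theta_j$ might be one of its exceptional arcs. We apply it instead to the single matrix polynomial
\[
W=[Z_0/\nu_0,\ \dots,\ Z_{J-1}/\nu_{J-1}],\qquad\text{for which}\quad\avg_j\|\A(W)_{[j]}\|^2=J .
\]
By Markov's inequality, \eqref{eq:event}, and Lemma~\ref{lem:poly}(a) with $\eta=\tau^6$, most $j$ satisfy
\[
\|\A(W)_{[j]}\|\le\sqrt{J/\tau},\qquad\delta_j(E)\le\tau,\qquad V_j(W)\le\tau^6\|W(\zeta_j)\| .
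\]
Call $j$ \emph{good} if these three bounds and~\eqref{eq:nuj} hold. Most $j$ are good. For good $j$, Lemma~\ref{lem:freeze} gives $\|W(\zeta_j)\|\le2\sqrt{J/\tau}$, and so
\[
V_j(Z_j)\le\nu_jV_j(W)\le2\tau^6\sqrt{J/\tau}\,\nu_j\le2\tau\|D_j\| .
\]
Also $\|(q_j\be)_{[j]}\|\le\sqrt J\ex^{-J}\nu_j\le\tau\|D_j\|$, by~\eqref{eq:qe}, \eqref{eq:nuj} and $\ex^{-J}\le\tau^6$. Because $q_j(\zeta_j)=1$,
\[
\xi_j:=\tilde y_j-G_jX_0(\zeta_j)=\A(Z_j)_{[j]}-G_jZ_j(\zeta_j)+(q_j\be)_{[j]} .
\]
Lemma~\ref{lem:freeze} now gives $\|\xi_j\|\le5\tau\|D_j\|$ for good $j$.

\paragraph{Step 4: The local regression.}
Let $j$ be good and $v_j=u_j-\Pi X_0(\zeta_j)\in\hE$. Then $r_j=G_jD_j+\xi_j-G_jv_j$, and this vector is orthogonal to $G_jv_j$. Since $D_j\perp\hE$, \eqref{eq:inner} gives
\[
\|G_jv_j\|^2=\lag G_jv_j,G_jD_j+\xi_j\rag\le C\tau\|v_j\|\|D_j\| .
\]
Therefore $\|v_j\|\le C\tau\|D_j\|$ and $\|r_j-G_jD_j\|\le C\tau\|D_j\|$. For $\gamma$ small, $\|D_j\|/2\le\rho_j\le2\|D_j\|$. The vector $z_j=D_j/\rho_j\in E$ thus satisfies $\|z_j\|\le2$ and $\|\phi_j-G_jz_j\|\le C\tau$. Put $z_j=0$ if $j$ is not good.

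\paragraph{Step 5: The rank-one truncation.}
For each user $i$, the $i$-th components of all the $z_j$ are multiples of one vector, namely the part of $x_{i0}$ orthogonal to the guess. So Lemma~\ref{lem:trunc} applies to $Y$ and $[z_j]_j$. It yields a guess $E'$ and vectors $w_j\in E'$ with $\sum_j\|w_j\|^2\le1$ and
\[
\Big(\sum_j\|\hat z_j-z_j\|^2\Big)^{1/2}\le3\sum_j\big|\lag G_jw_j,\phi_j\rag-\lag w_j,z_j\rag\big| .
\]
Note that $E+E'\in\EE$, and put $\delta_j=\delta_j(E+E')$. The $j$-th term of the sum is always at most $(3+\delta_j)\|w_j\|$. If $j$ is good and $\delta_j\le1$, it is at most $C(\tau+\delta_j)\|w_j\|$, by Step 4 and~\eqref{eq:inner}. In all cases it is at most
\[
C\big(\tau+\delta_j+\mathbf 1\{j\text{ is not good}\}\big)\|w_j\| .
\]
By Cauchy--Schwarz and~\eqref{eq:event}, $\sum_j\|\hat z_j-z_j\|^2\le C\tau J=C\gamma^3J$. So all but $C\gamma J$ indices are good and satisfy $\|\hat z_j-z_j\|\le\gamma/2$. For these,
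\[
\|c_j'-X_0(\zeta_j)\|=\|v_j+\rho_j(\hat z_j-z_j)\|\le(C\tau+\gamma/2)\rho_j\le\gamma\rho_j .
\]
This proves Condition~\ref{c:ref}.\qed

\subsection{Proof of the aggregation condition}
This condition is deterministic. Each reweighting sets a positive weight to zero, so there are at most $J$ of them. At any stage, define the symmetric nonnegative array
\[
P_{jk}=w_jw_k\sum_{i:M_i\ne0}\frac{\|v_{ji}\|^2\|v_{ki}\|^2-|\lag v_{ji},v_{ki}\rag|^2}{\Tr M_i},\qquad\text{so that}\quad\sum_kP_{jk}=w_j\ell_j .
\]
Let $M_i'=\sum_{j\notin O}w_jv_{ji}v_{ji}^*$. Since $x_{i0}^*M_i'x_{i0}\le\|M_i'\|\le\Tr M_i'\le\Tr M_i$,
\[
\sum_{j,k\notin O}P_{jk}=\sum_{i:M_i\ne0}\frac{(\Tr M_i')^2-\|M_i'\|^2}{\Tr M_i}\le2\sum_i\big(\Tr M_i'-x_{i0}^*M_i'x_{i0}\big)=2\sum_{j\notin O}w_j\dist(v_j,E^0)^2\le2J .
\]
By symmetry, $\sum_jw_j\ell_j\le2J+2\sum_{j\in O}w_j\ell_j$. So whenever a reweighting takes place, $O$ accounts for at least a quarter of $\sum_jw_j\ell_j$, and hence for at least a quarter of the weight removed. The total weight ever removed is thus at most $4|O|$. At the end, at most $8|O|$ indices have $w_j<1/2$.

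All eigenvalues of $M_i/\Tr M_i$ other than the largest are at most $1/2$. If $M_i=0$, then $v_{ji}=0$ whenever $w_j>0$. Therefore $\dist(v_j,\hE)^2\le2\ell_j$ whenever $w_j>0$, and at termination
\[
\sum_{j:w_j\ge1/2}\dist(v_j,\hE)^2\le4\sum_jw_j\ell_j\le16J .
\]
Markov's inequality proves Condition~\ref{c:agg}.\qed

\subsection{Proof of the restricted isometry condition}
We use the parameters~\eqref{eq:param2} and the event of Lemma~\ref{lem:block}(b), which applies by~\eqref{eq:Lfast}. This event and Lemma~\ref{lem:freeze} give~\eqref{eq:rip1}. If $\delta_j(E)\le\eps$, Lemma~\ref{lem:freeze} gives $\|\A(Z)_{[j]}-G_jZ(\zeta_j)\|\le2\eps|Z|_j$, and likewise for $W$. Then~\eqref{eq:rip2} follows from~\eqref{eq:inner}.

For~\eqref{eq:rip3}, expand both inner products over the blocks by~\eqref{eq:quad}. The blocks outside $\mathcal B$ are handled by~\eqref{eq:rip2} and~\eqref{eq:local}. On $\mathcal B$, write $Z=Z^\parallel+Z^\perp$ and $W=W^\parallel+W^\perp$. Since $\delta_j(E^0)\le\eps$ for every $j$, \eqref{eq:rip2} holds for the pair $W^\parallel,Z^\parallel$ on all blocks. Each remaining term has a factor coming from $W^\perp$ or $Z^\perp$. By~\eqref{eq:rip1}, \eqref{eq:local} and~\eqref{eq:beta},
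\[
\avg_j\mathbf 1_{\mathcal B}(j)\big(\|\A(Z^\perp)_{[j]}\|^2+\|Z^\perp(\zeta_j)\|^2\big)\le C\beta^2\|Z^\perp\|_\infty^2\le C\eps^2\|Z\|_\star^2 .
\]
The same average for $Z^\parallel$ is at most $C\|Z\|_F^2$. Both bounds also hold for $W$, and Cauchy--Schwarz proves~\eqref{eq:rip3}.\qed

\section{Proof of the lower bounds}
We prove Theorem~\ref{thm:lower}. Let $\mathcal L$ be a linear space of signals that contains a relatively open ball on which $\mu_h\le\mu$. We claim that
\begin{equation}\label{eq:null}
\mathbb P\big(\text{some }Z\in\mathcal L\text{ has }\Gamma\|\A(Z)\|<\|Z\|_F\big)<1/2 .
\end{equation}
Given such a $Z$, two signals $X$ and $X+\alpha Z$ with $\alpha\ne0$ cannot both satisfy~\eqref{eq:stable}. Indeed, the input $\A(X)$ would give $\|\alpha Z\|_F\le\Gamma\|\A(\alpha Z)\|$. So on the event in~\eqref{eq:null}, the signals in $\mathcal L$ satisfying~\eqref{eq:stable} form a null set. Drawing $X_0$ uniformly from the ball and using Fubini's theorem proves~\eqref{eq:null}.

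Below we represent frequencies by $|l|\le L/2$. The polynomial $k_p(\theta)=p^{-1/2}\sum_{k=0}^{p-1}\ex^{-2\pi\mathrm ik\theta}$ has $\|k_p\|_F=1$ and $|k_p(\theta)|^2\le\min\{p,1/(4p\theta^2)\}$ for $|\theta|\le1/2$. Hence
\begin{equation}\label{eq:dirichlet}
\frac1L\sum_{|l|\ge w}|k_p(\theta_l)|^2\le\frac L{pw}\qquad(w>0).
\end{equation}

\paragraph{The term $sK$.} Fix unit vectors $x_i$ and take $\mathcal L=\{(h_ix_i^T)_i:h_i\in\CC^K\}$. Near $h_i=(1,0,\dots,0)$ we have $\mu_h\le\mu$. By~\eqref{eq:null}, $L\ge\dim\mathcal L=sK$.

\paragraph{The term $K\log K$.} Keep the same $\mathcal L$, and suppose $L\le c_\Gamma K\log K$. Since $L\ge K$, this forces $K\ge\exp(1/c_\Gamma)$. Put $g=A_1x_1$, $\eta=1/(40\Gamma^2)$ and $w=\lceil L/(\eta K)\rceil\le2L/(\eta K)$. Take $\lfloor\eta K/4\rfloor$ disjoint runs of $2w$ consecutive frequencies. Call a run \emph{quiet} if $|g_l|^2\le\eta$ throughout it. For $c_\Gamma$ small, each run is quiet with probability at least $(\eta/2)^{2w}\ge K^{-1/2}$, and so some run is quiet with probability at least $0.9$.

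Condition on which runs are quiet. Every $|g_l|^2$ then has mean at most $2$. Let $h$ be the translate of $k_K$ centered at a middle frequency of a quiet run, and let $Z=(hx_1^T,0,\dots,0)$. By~\eqref{eq:dirichlet}, the conditional mean of $\|\A(Z)\|^2$ is at most $\eta+2L/(Kw)\le3\eta$. So $\|\A(Z)\|^2\le30\eta<\Gamma^{-2}$ with overall probability at least $0.81$. This contradicts~\eqref{eq:null}.

\paragraph{The term $\mu^2sN$.} If $sN=1$, the bound follows from $L\ge K\ge\mu^2$. Let $sN\ge2$ and $h=k_p$ with $p=\lfloor\mu^2\rfloor$. Take $\mathcal L=\{(hx_i^T)_i:x_i\in\CC^N\}$, so that $L\ge sN$ by~\eqref{eq:null}. Choose a unit vector $x=(x_i)_i$ annihilated by the $sN-1$ rows of $A$ with smallest $|l|$, and depending only on those rows. The other rows have $|l|\ge sN/4$ and are independent of $x$. For $Z=(hx_i^T)_i$, Markov's inequality gives, with probability at least $3/4$,
\begin{equation}\label{eq:kill}
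\|\A(Z)\|^2\le\frac4L\sum_{|l|\ge sN/4}|h(\theta_l)|^2 .
\end{equation}
By~\eqref{eq:null} and~\eqref{eq:dirichlet}, $L\ge psN/(16\Gamma^2)$. The three bounds together prove the first assertion.

\paragraph{Exponential amplification.} If $\mu^2=K$, every channel is admissible. Repeat the last argument with $h(\theta)=((1+\ex^{-2\pi\mathrm i\theta})/2)^{K-1}$. Here $\|Z\|_F^2=\|h\|_F^2\ge1/K$, and $|h(\theta)|^2\le\exp(-(K-1)\pi^2\theta^2)$ for $|\theta|\le1/2$. If $L\le\lambda sN$, the right side of~\eqref{eq:kill} is at most $4\exp(-(K-1)/(2\lambda^2))$. Now~\eqref{eq:null} gives the stated bound on $\Gamma$.\qed

\appendix
\section{Appendix: two standard facts}

\begin{lemma}[Theorem 5.39 in~\cite{Ver}]\label{lem:gauss}
Let $G\in\CC^{p\times d}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. Then
\[
\sup_{\|z\|=1}\big|\|Gz\|-\sqrt p\big|\le C\sqrt d+\xi ,
\]
where $\xi=\xi(G)\ge0$ satisfies $\E\exp(c_0\xi^2)\le2$ for an absolute constant $c_0>0$.
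\end{lemma}

The cited theorem is the equivalent tail bound for real matrices. The complex case follows by applying it to the maps $z\mapsto\sqrt2\Real(Gz)$ and $z\mapsto\sqrt2\operatorname{Im}(Gz)$, each of which is a real standard Gaussian $p\times2d$ matrix.

\begin{lemma}\label{lem:trunc}
Let $Y$ and $X$ be tuples of matrices, with each $X_i$ of rank at most one. There is a tuple $W$ of matrices of rank at most one such that $\|W\|_F\le1$ and $\|\mathcal H(Y)-X\|_F\le3|\lag W,Y-X\rag|$.
\end{lemma}

\begin{proof}
The matrix $\mathcal H(Y)_i-X_i$ has rank at most two and operator norm at most $2\|Y_i-X_i\|_{\op}$. Hence $\|\mathcal H(Y)-X\|_F^2\le8\sum_i\|Y_i-X_i\|_{\op}^2$. If $Y\ne X$, take $W=\mathcal H(Y-X)/\|\mathcal H(Y-X)\|_F$. Otherwise take $W=0$.
\end{proof}

\end{document}
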